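\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{limitlemma}{Limit Lemma}
\newtheorem*{coverlemma}{Cover Lemma}
\newtheorem*{clublemma}{Club Lemma}
\newtheorem*{destruction}{Destruction Theorem}
\newtheorem*{extension}{Ground Extension Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ltk}{{<}\kappa}
\newcommand{\led}{{\le}\delta}
\newcommand{\Pkt}{P_\kappa\theta}
\newcommand{\Add}{\operatorname{Add}}
\renewcommand{\refname}{Bibliography}

\title{Superdestructibility:\\ Only Ground Model Forcing Escapes}
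\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After small forcing, a $\ltk$-distributive forcing can preserve the strong
compactness of $\kappa$ only if it is locally equivalent to a forcing of the
original ground model. If the small forcing adds a $\delta$-sequence, then
strong compactness is destroyed by every nontrivial $\led$-strategically closed
forcing that adds no bounded subset to $\kappa$, and this degree of closure is
optimal.
\end{abstract}

Laver \cite{L78} showed how to prepare a supercompact cardinal $\kappa$ so that
it survives all $\ltk$-directed closed forcing. Hamkins \cite{H98} found that
small forcing undoes the preparation, and Hamkins and Shelah \cite{HS98} proved
that once a nontrivial forcing $\P$ of size $\beta<\kappa$ has been performed,
no nontrivial $\ltk$-closed forcing $\Q$ leaves $\kappa$ strongly compact. They
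observed that it suffices for $\Q$ to be ${\le}\beta$-closed and
$\ltk$-distributive. Later work weakened the hypotheses of the lemma behind
their proof. Hamkins \cite{H01,H03} showed that ${\le}\beta$-strategic closure
is enough, and recast the lemma in terms of the approximation and cover
properties (see also Mitchell \cite{Mi06}). Usuba \cite{U14} replaced the bound
on the size of $\P$ by a strong chain condition.

All of these results ask for closure of $\Q$ matching the size or chain
condition of $\P$, and closure cannot simply be dropped. If $\kappa$ is Laver
indestructible in $V$ and $g\of\P$ is generic, then $\Add(\kappa,1)^V$ is
$\ltk$-distributive in $V[g]$, and forcing with it preserves the
supercompactness of $\kappa$, because the two extensions can be made in the
opposite order. We prove that every distributive example arises by such an
exchange. We also determine exactly how much closure rules the exchange out. The
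answer depends only on the length of the shortest sequence that $\P$ adds.

\begin{maintheorem}
Let $g\of\P$ be $V$-generic, where $|\P|<\kappa$, and let $G\of\Q$ be
$V[g]$-generic and add no bounded subset to $\kappa$.
\begin{enumerate}
\item The cardinal $\kappa$ is strongly compact in $V[g][G]$ if and only if
$V[g][G]=W[g]$ for an inner model $W$ of {\rm ZFC}, with $W_\kappa=V_\kappa$, in
which $\kappa$ is strongly compact.
\item Suppose that $G$ changes no cofinality from at least $\kappa$ to less than
$\kappa$, as is the case when $\Q$ is $\ltk$-distributive or proper. Then
$\kappa$ is strongly compact in $V[g][G]$ if and only if
$$V[g][G]=V[H][g],$$
where $H$ is $V$-generic for a $\ltk$-distributive forcing of $V$ and $\kappa$
is strongly compact in $V[H]$.
\item If $g$ adds a new $\delta$-sequence of ordinals, $\Q$ is
$\led$-strategically closed in $V[g]$, and $G\notin V[g]$, then $\kappa$ is not
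strongly compact in $V[g][G]$.
\end{enumerate}
The same statements hold for supercompactness.
\end{maintheorem}

Thus after any small forcing that adds a real, and also after Prikry or Namba
forcing below $\kappa$, countable closure is already fatal, unless the second
forcing changes the universe below $\kappa$.

There are two arguments. The first proves (3), along with a level-by-level
version. The second proves (1) and (2) by showing that when $\kappa$ is strongly
compact, every ground of $V_\kappa$ extends to a ground of the universe. For
supercompact $\kappa$ that fact follows from the observation of Bagaria,
Hamkins, Tsaprounis and Usuba \cite{BHTU16} that the existence of a ground with
given small parameters is a $\Pi_2$ assertion. A strongly compact cardinal need
not be $\Sigma_2$-correct, since it can be the least measurable cardinal
\cite{Ma76}, so another method is needed.

We fix some conventions. All forcing is set forcing. We assume that $\kappa$ is
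inaccessible in $V$, since otherwise it is strongly compact in no extension, and
that the conditions of $\P$ are ordinals below an infinite cardinal
$\beta<\kappa$. A forcing is \emph{$\ltk$-distributive} if it adds no sequence
of ordinals of length less than $\kappa$. It is \emph{$\led$-strategically
closed} if there is a strategy $\Sigma$ which assigns a lower bound to every
legal sequence of conditions $\langle r_k\mid k<i\rangle$ with $0<i\le\delta$.
Here a sequence is \emph{legal} if $r_k\le\Sigma(\langle r_l\mid l<k\rangle)$
whenever $0<k<i$. A sequence is \emph{fresh} over a model if its proper initial
segments belong to the model while the sequence itself does not.

We use three standard facts about an extension $M\of M[g]$ by $\P$, where $M$ is
a transitive model of ZFC.
\begin{itemize}
\item \emph{Covering.} For every sequence of ordinals $f\in M[g]$ there is
$F\in M$ with $f(i)\in F(i)$ and $|F(i)|^M\le\beta$ for all $i$.
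\item \emph{Intersection.} If $g$ is also generic over a larger transitive model
$M'$ of ZFC, then $M'\cap M[g]=M$.
\item \emph{The L\'evy--Solovay theorem} (\cite{LS67}; see also \cite{H01}). The
cardinal $\kappa$ is strongly compact in $M[g]$ if and only if it is so in $M$,
and likewise for supercompactness.
\end{itemize}

The first argument rests on the following lemma. The plan of its proof, to code
a new sequence into a play against $\Sigma$, is that of Hamkins
\cite{H98,H01,H03}, who assumes ${\le}\beta$-strategic closure and needs only
sets $a$ of size $\beta$. The additional ingredient is a coloring, defined in
$V$, which serves all the conditions of $\P$ at once without any use of closure.

\begin{keylemma}
Suppose that $|\P|\le\beta$, that $g$ adds a new $\delta$-sequence of ordinals,
and that $G$ is $V[g]$-generic for a $\led$-strategically closed forcing $\Q$.
Let $A\in V[g][G]$ be a set of ordinals such that $A\cap a\in V$ whenever
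$a\in V$ has size at most $\beta^+$ in $V$. Then $A\in V$.
\end{keylemma}

\begin{proof}
We may take $\delta$ to be least possible. Then $\delta\le\beta$, since $g$ is a
new subset of $\beta$. By covering there is a new function $h:\delta\to\beta$ in
$V[g]$, and by minimality $h$ is fresh over $V$. Say $A\of\theta$. Let
$\mu=(\beta^+)^V$ and $S=([\theta]^{\le\mu})^V$. In $V[g]$ the cardinal $\mu$ is
regular, and every subset of $\theta$ of size at most $\mu$ is contained in a
member of $S$.

Suppose first that $A=\dot B_g$ for a $\P$-name $\dot B\in V$. For each $p\in\P$
that leaves some statement $\check\xi\in\dot B$ undecided, with $\xi<\theta$,
choose in $V$ such an ordinal $\xi_p$. Let $a$ be the set of these ordinals.
Since $A\cap a\in V$, some $p\in g$ decides $\dot B\cap\check a$. For this $p$
the ordinal $\xi_p$ cannot be defined. So $p$ decides all of $A$, and $A\in V$.

It remains to refute the supposition that $A\notin V[g]$. Take in $V[g]$ a
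$\Q$-name $\dot A$ and a condition $q^*$ forcing that $\dot A$ is a subset of
$\theta$ not in $V[g]$, and that $\dot A\cap a\in S$ for every $a\in S$. For
$q\le q^*$ and $a\in S$ let
$$T(q,a)=\{\,b\in S\mid\text{some $r\le q$ forces $\dot A\cap a=b$}\,\}.$$
When $a\of a'$, the restriction map $b\mapsto b\cap a$ takes $T(q,a')$ onto
$T(q,a)$.

\begin{claim}
In $V[g]$, for every $q\le q^*$ there is $a\in S$ with $|T(q,a)|\ge\mu$.
\end{claim}

\begin{proof}
Given $a\in S$, take $r\le q$ deciding $\dot A\cap a$. As $\dot A$ is forced to
be new, $r$ leaves the membership of some $\xi<\theta$ undecided. Hence
restriction from $T(q,a\cup\{\xi\})$ to $T(q,a)$ is not injective. Covering the
union at limit stages, we can therefore build an increasing sequence
$\langle a_i\mid i\le\mu\rangle$ in $S$ such that restriction from
$T(q,a_{i+1})$ to $T(q,a_i)$ is never injective.

Let $x=\bigcup_{i<\mu}a_i$ and $Y=\{b\cap x\mid b\in T(q,a_\mu)\}$. If
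$|Y|<\mu$, then by regularity there is $i<\mu$ such that any two members of $Y$
differ inside $a_i$. But two distinct members of $T(q,a_{i+1})$ agree on $a_i$,
and they are restrictions of distinct members of $Y$. So $|Y|\ge\mu$, and
$a_\mu$ is as required.
\end{proof}

Now return to $V$, and fix $\P$-names for $\Q$, its strategy $\Sigma$, the name
$\dot A$ and the condition $q^*$. Restricting $\P$ below a condition in $g$, we
may assume that their stated properties, and hence the claim, are forced
outright.

\begin{claim}
For every $\P$-name $\dot q$ for a condition below $q^*$, there are $a\in S$ and
a function $c:P(a)^V\to\beta$ in $V$ for which $\P$ forces the following: for
each $\xi<\beta$, some $r\le\dot q$ forces $c(\dot A\cap a)=\xi$.
\end{claim}

\begin{proof}
Take a maximal antichain of conditions in $\P$, each deciding a witness to the
previous claim for $\dot q$, and let $a\in S$ be the union of these witnesses.
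Then it is forced that $|T(\dot q,a)|\ge\mu$. For $p\in\P$ put
$$T_p=\{\,b\of a\mid p\Vdash\check b\in T(\dot q,a)\,\},$$
and call $p$ \emph{wide} if $|T_p|\ge\mu$. In any extension by $\P$, the set
$T(\dot q,a)$ is the union of the $T_p$ for $p$ in the generic filter. Since
$|\P|\le\beta<\mu$, that filter contains a wide condition.

There are at most $\beta$ pairs $(p,\xi)$ with $p$ wide and $\xi<\beta$. So we
may choose recursively in $V$ pairwise distinct sets $b_{p,\xi}\in T_p$, one for
each pair. Let $c(b_{p,\xi})=\xi$, and let $c$ be $0$ elsewhere. Every wide
condition forces that $c$ maps $T(\dot q,a)$ onto $\beta$.
\end{proof}

Still in $V$, we define objects $\dot q_u$, $a_u$, $c_u$ and
$\langle\dot r_{u,\xi}\mid\xi<\beta\rangle$ by recursion on the length of
$u\in\beta^{<\delta}$. Let $\dot q_\emptyset$ name $q^*$. If $u$ has length
$i>0$, let $\dot q_u$ name the reply of $\Sigma$ to
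$\langle\dot r_{u\res k,\,u(k)}\mid k<i\rangle$. In either case obtain $a_u$ and
$c_u$ by applying the second claim to $\dot q_u$, and let $\dot r_{u,\xi}$ name
a condition below $\dot q_u$ that forces $c_u(\dot A\cap a_u)=\xi$. By
induction, each sequence presented to $\Sigma$ is forced to be legal.

Every proper initial segment of $h$ is in $V$. So in $V[g]$ the conditions
$(\dot r_{h\res i,\,h(i)})_g$, for $i<\delta$, form a legal sequence, which has
a lower bound $r$. Take $a\in S$ containing all the sets $a_{h\res i}$, and
strengthen $r$ so that it forces $\dot A\cap a=b$ for some particular $b\in V$.
Then
$$h(i)=c_{h\res i}(b\cap a_{h\res i})\qquad\text{for all }i<\delta.$$
This is a recursive definition of $h$ from parameters in $V$, contradicting
$h\notin V$.
\end{proof}

Both arguments use a measure to turn many names into one, much as a measure is
used in the second argument of \cite{HS98}. We regard a set of ordinals $C$ as a
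$\P$-name for the set
$$C/g=\{\,\xi\mid\beta\cdot\xi+p\in C\text{ for some }p\in g\,\}.$$
Every subset of $\theta$ in $M[g]$ has the form $C/g$ for some
$C\of\beta\cdot\theta$ in $M$.

\begin{limitlemma}
Work in a universe in which $M$ is a transitive set or class model of
{\rm ZFC}, the filter $g\of\P$ is $M$-generic, and $U$ is a $\kappa$-complete
ultrafilter on a set $I$. Let $\theta\in M$ be an ordinal, let $A_i\in M[g]$ be
a subset of $\theta$ for each $i\in I$, and let
$$A=\{\,\xi\mid\xi\in A_i\text{ for $U$-almost every }i\,\}.$$
Then $A=C/g$ for some $C\of\beta\cdot\theta$ such that $C\cap a\in M$ for all
$a\in M$ of size less than $\kappa$.
\end{limitlemma}

\begin{proof}
Choose $C_i\of\beta\cdot\theta$ in $M$ with $A_i=C_i/g$, and let $C$ consist of
the ordinals lying in almost every $C_i$. If $|a|<\kappa$, then by completeness
$C\cap a=C_i\cap a$ for almost every $i$. For $a\in M$ this gives
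$C\cap a\in M$. For $a=\{\beta\cdot\xi+p\mid p<\beta\}$ it shows that
$\xi\in C/g$ exactly when $\xi\in A$.
\end{proof}

We can now complete the first argument. In the next theorem $\Q$ is allowed to
add bounded subsets to $\kappa$.

\begin{destruction}
Suppose that $|\P|<\kappa$, that $g$ adds a new $\delta$-sequence of ordinals,
and that $\Q$ is $\led$-strategically closed in $V[g]$. If $G$ adds a sequence
of ordinals, fresh over $V[g]$, whose length has cofinality $\lambda\ge\kappa$
in $V[g][G]$, then $V[g][G]$ has no $\kappa$-complete uniform ultrafilter on
$\lambda$. In particular, $\kappa$ is not $\lambda$-strongly compact there.
\end{destruction}

\begin{proof}
Let $s$ be the fresh sequence, and let $\langle\eta_i\mid i<\lambda\rangle$ be
increasing and cofinal in its length. By G\"odel pairing, code the graph of $s$
as a set of ordinals $A$, and the graph of $s\res\eta_i$ as $A_i\in V[g]$.
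Suppose that $U$ is a $\kappa$-complete uniform ultrafilter on $\lambda$. Since
$U$ contains every final segment of $\lambda$, the set $A$ is the $U$-limit of
the $A_i$. The Limit Lemma, with $M=V$, gives a set $C$ such that $A=C/g$ and
$C\cap a\in V$ for all $a\in V$ of size less than $\kappa$. As
$(\beta^+)^V<\kappa$, the Key Lemma puts $C$ in $V$. Hence $s\in V[g]$, a
contradiction.

For the last assertion, note that the map $\sigma\mapsto\sup\sigma$ would send a
fine $\kappa$-complete ultrafilter on $P_\kappa\lambda$ to a uniform one on
$\lambda$.
\end{proof}

If $G$ adds no sequence of ordinals of length less than $\kappa$, then any new
sequence of least length is of the kind required by the theorem. It is fresh by
minimality. And if its length had cofinality less than $\kappa$, it would be the
union of a short sequence of elements of $V[g]$, and so would lie in $V[g]$. The
next lemma supplies this distributivity. Its proof adapts Solovay's method of
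stationary partitions, in the form used by Goldberg \cite{G21} to obtain
covering for HOD.

\begin{coverlemma}
Suppose that $G$ adds no bounded subset to $\kappa$ and changes no cofinality
from at least $\kappa$ to less than $\kappa$. If $\kappa$ is strongly compact in
$V[g][G]$, then every sequence of ordinals of length less than $\kappa$ in
$V[g][G]$ belongs to $V[g]$.
\end{coverlemma}

\begin{proof}
Write $N=V[g][G]$. Let $f\in N$ be such a sequence and $x$ its range. In $V[g]$,
take a regular $\theta$ above $\kappa$, $|\Q|$ and $\sup x$, and disjoint
stationary sets $S_\alpha\of\theta$, for $\alpha<\theta$, consisting of ordinals
of cofinality $\omega$. In $N$ the cardinal $\theta$ is still regular and these
sets are still stationary.

Let $j:N\to\bar N$ be the ultrapower by a fine $\kappa$-complete ultrafilter on
$\Pkt$, and let $\gamma^*=\sup j[\theta]$. Since $j[\theta]\of[\mathrm{id}]$,
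the cofinality of $\gamma^*$ in $\bar N$ is less than $j(\kappa)$, and so
$\gamma^*<j(\theta)$. This cofinality is uncountable, since $\gamma^*$ has
cofinality $\theta$ in $N$. Because $j$ is continuous at ordinals of cofinality
$\omega$, the preimage under $j$ of any club in $\gamma^*$ is unbounded in
$\theta$ and closed under countable suprema, and therefore meets every
$S_\alpha$. Thus each $j(S_\alpha)\cap\gamma^*$ is stationary in $\gamma^*$. Now
$j(x)=j[x]$. By elementarity there is $\gamma<\theta$, of uncountable cofinality
less than $\kappa$ in $N$, such that $S_\alpha\cap\gamma$ is stationary for
every $\alpha\in x$.

By hypothesis $\gamma$ has cofinality less than $\kappa$ in $V[g]$ as well. Let
$D\in V[g]$ be a club in $\gamma$ of order type less than $\kappa$, and let
$y=\{\alpha\mid S_\alpha\cap D\ne\emptyset\}$. Then $x\of y\in V[g]$, and
$|y|<\kappa$ because the $S_\alpha$ are disjoint. The composition of $f$ with
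the transitive collapse of $y$ is coded by a bounded subset of $\kappa$. It
therefore lies in $V[g]$, and so does $f$.
\end{proof}

The hypothesis on cofinalities follows from the one on bounded subsets when $\Q$
is proper. Indeed, let $\nu\ge\kappa$ be regular in $V[g]$, and split its points
of cofinality $\omega$ there into $\nu$ stationary sets. After proper forcing,
$\nu$ has uncountable cofinality and these sets are still stationary. So every
club in $\nu$ has size $|\nu|$, which is at least $\kappa$ because $\kappa$
remains a cardinal.

Part (3) of the Main Theorem follows. The forcing $\Q$ is
${\le}\omega$-strategically closed, and hence proper. If $\kappa$ were strongly
compact in $V[g][G]$, the Cover Lemma would apply, and a new sequence of least
length would contradict the Destruction Theorem. The closure assumed in (3)
cannot be reduced, for any small forcing at all.

\begin{corollary}
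Let $\kappa$ be a Laver indestructible supercompact cardinal, let $g$ be generic
for forcing of size less than $\kappa$, and let $\delta<\kappa$ be an infinite
cardinal. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The filter $g$ adds a new $\delta$-sequence of ordinals.
\item[\rm(b)] Over $V[g]$, every nontrivial $\led$-closed forcing that adds no
bounded subset to $\kappa$ destroys the strong compactness of $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have just seen that (a) implies (b). If (a) fails, then $\Add(\kappa,1)^V$ is
still $\led$-closed in $V[g]$, and it is $\ltk$-distributive there by Easton's
lemma. If $H$ is $V[g]$-generic for it, then $\kappa$ is supercompact in $V[H]$,
and hence in $V[H][g]=V[g][H]$.
\end{proof}

We turn to the second argument, which makes no closure assumption. Its core is a
theorem about an arbitrary universe $N$ of ZFC.

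\begin{extension}
Suppose that $\kappa$ is strongly compact in $N$ and that $N_\kappa=m[g]$, where
$m\in N$ is a transitive model of {\rm ZFC} and $g$ is $m$-generic for some
$\P\in m$. Then there is a unique inner model $W$ of {\rm ZFC} with
$W_\kappa=m$ and $N=W[g]$. Moreover, $W$ includes every inner model $M$ of
{\rm ZFC} such that $M_\kappa=m$ and $M[g]$ contains all sequences of ordinals
of length less than $\kappa$.
\end{extension}

\begin{proof}
Work in $N$. As before, we take the conditions of $\P$ to be ordinals below some
$\beta<\kappa$. Fix a regular cardinal $\rho$ with $\beta<\rho<\kappa$. For
$\theta\ge\kappa$, call $E\of\Pkt$ a \emph{$\rho$-club} if it is cofinal under
inclusion and closed under unions of weakly increasing $\rho$-sequences. Every
club is a $\rho$-club. The intersection of two $\rho$-clubs is a $\rho$-club, as
one sees by building a chain of length $\rho$ that alternates between them. And
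if $E\of\Pkt$ is a $\rho$-club and $\theta<\theta'$, then so is
$\{\sigma\in P_\kappa\theta'\mid\sigma\cap\theta\in E\}$. This notion and the
following lemma are variants of those in the first argument of \cite{HS98}.

\begin{clublemma}
Let $M$ be a transitive model of {\rm ZFC} over which $g$ is generic, with
$\kappa\le\theta\in M$. If $M[g]$ contains every sequence of ordinals below
$\theta$ of length less than $\kappa$, then $M\cap\Pkt$ is a $\rho$-club.
\end{clublemma}

\begin{proof}
The set is cofinal by covering. Let $\langle\sigma_i\mid i<\rho\rangle$ be a
weakly increasing sequence from $M\cap\Pkt$. It is coded by a list of the fewer
than $\kappa$ pairs $(i,\xi)$ with $\xi\in\sigma_i$, so it belongs to $M[g]$ and
has a name $\dot s\in M$. For each $i$, some condition in $g$ forces
$\dot s(i)=\check\sigma_i$. Since $\rho>\beta$ is regular, a single $p\in g$
does so for cofinally many $i$. Then
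$$\bigcup_{i<\rho}\sigma_i=\{\,\xi<\theta\mid p\Vdash\check\xi\in\dot s(i)
\text{ for some }i<\rho\,\},$$
and this set is in $M$.
\end{proof}

For sets of ordinals $C$ and $\sigma$, let $C^\sigma$ be the image of
$C\cap\sigma$ under the transitive collapse of $\sigma$. Call $C$ \emph{good} if
for some $\theta\ge\kappa$ with $C\of\theta$, there is a $\rho$-club of
$\sigma\in\Pkt$ for which $C^\sigma\in m$. Every larger $\theta$ then serves
too. A bounded subset $C$ of $\kappa$ is good exactly when it belongs to $m$,
because $C^\sigma=C$ whenever $C\of\gamma\of\sigma$ for some ordinal $\gamma$.
The good sets will be the sets of ordinals of $W$.

\begin{lemma}
If $C$ and $D$ are good, then so is every set of ordinals in $L[C,D]$.
\end{lemma}

\begin{proof}
Let $B$ be such a set. Take a regular $\theta$ large enough to witness that $C$
and $D$ are good, with $B\in L_\theta[C,D]$. For a club of $\sigma\in\Pkt$ we
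have $\sigma=X\cap\theta$ for some
$X\prec\langle L_\theta[C,D],{\in},C,D\rangle$ with $B\in X$. By condensation,
the transitive collapse of $X$ is $L_{\bar\theta}[C^\sigma,D^\sigma]$, where
$\bar\theta<\kappa$ is the order type of $\sigma$, and the collapse sends $B$ to
$B^\sigma$. On a $\rho$-club of these $\sigma$, both $C^\sigma$ and $D^\sigma$
lie in $m$. Since $m$ is a model of ZFC of height $\kappa$, we then have
$B^\sigma\in L_{\bar\theta}[C^\sigma,D^\sigma]\of m$.
\end{proof}

\begin{lemma}
Every set of ordinals has the form $C/g$ for a good set $C$.
\end{lemma}

\begin{proof}
This is where strong compactness is used. Let $A\of\theta$, with
$\theta\ge\kappa$ a cardinal, so that $\beta\cdot\theta=\theta$. Let $U$ be a
fine $\kappa$-complete ultrafilter on $\Pkt$, let $j:N\to\bar N$ be its
ultrapower, and put $M=j(m)$. Since $j$ fixes every element of $N_\kappa$, we
have $M\cap N_\kappa=m$. Also $M$ is a transitive model of ZFC, the filter $g$
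is $M$-generic, and $\bar N_{j(\kappa)}=M[g]$.

The set $[\mathrm{id}]_U$ includes $j[\theta]$ and has order type less than
$j(\kappa)$, so $\theta<j(\kappa)$. As $\bar N$ is closed under
$\kappa$-sequences, $M[g]$ contains every sequence of ordinals below $\theta$ of
length less than $\kappa$. This has two consequences. First, $M\cap\Pkt$ is a
$\rho$-club. Second, although $A$ need not be in $M[g]$, each of the sets
$A\cap\tau$ for $\tau\in\Pkt$ is.

By fineness, the $U$-limit of the sets $A\cap\tau$ is $A$. The Limit Lemma
therefore gives $C\of\theta$ with $A=C/g$ and $C\cap\sigma\in M$ for all
$\sigma\in M\cap\Pkt$. For each such $\sigma$ we have
$C^\sigma\in M\cap N_\kappa=m$. So $C$ is good.
\end{proof}

Now define
$$W=\bigcup\{\,L[C]\mid C\text{ is good}\,\}.$$
This is a definable transitive class containing the ordinals. The union is
directed, because two good sets $C$ and $D$ are coded by a single set of
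ordinals in $L[C,D]$, which is again good. So $W$ is closed under the G\"odel
operations.

Each element of $m$ is coded by a bounded subset of $\kappa$ in $m$, and hence
lies in $W$. Conversely, if $C$ is good and $x\in L[C]$ has rank less than
$\kappa$, then $x$ is coded by a bounded subset of $\kappa$ in $L[C]$. That code
is good, so it belongs to $m$, and so does $x$. Thus $W\cap N_\kappa=m$. In
particular, $g$ meets every dense subset of $\P$ in $W$.

Given an ordinal $\alpha$, take a set of ordinals $A$ with $N_\alpha\in L[A]$.
By the last lemma and directedness, there is a good $C$ with $\P\in L[C]$ and
$A\in L[C][g]$. If $D$ is good and $L[C]\of L[D]$, then the intersection fact
gives
$$L[D]\cap N_\alpha\of L[D]\cap L[C][g]=L[C].$$
Hence $W\cap N_\alpha=L[C]\cap N_\alpha$, which is an element of $W$. So every
subset of $W$ is included in an element of $W$. A transitive class with this
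property that is closed under the G\"odel operations is an inner model of ZF
\cite[Theorem 13.9]{J03}. Choice holds in $W$ because it holds in each $L[C]$.
And $N_\alpha\of L[C][g]\of W[g]$, so that $N=W[g]$.

Finally, let $M$ be as in the last sentence of the theorem, and let $C\in M$ be
a subset of some $\theta\ge\kappa$. For every $\sigma$ in the $\rho$-club
$M\cap\Pkt$ we have $C^\sigma\in M_\kappa=m$. So every set of ordinals in $M$ is
good, and $M\of W$. If in fact $M[g]=N$, then $W=W\cap M[g]=M$. This gives
uniqueness, which is also an instance of the uniqueness of grounds due to Laver,
Woodin and Hamkins (see \cite{L07}).
\end{proof}

\begin{proof}[Proof of parts {\rm(1)} and {\rm(2)} of the Main Theorem]
In both parts, the implication from right to left is the L\'evy--Solovay
theorem. So suppose that $\kappa$ is strongly compact in $N=V[g][G]$. Since $G$
adds no bounded subset to $\kappa$, we have $N_\kappa=V[g]_\kappa=V_\kappa[g]$.
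The Ground Extension Theorem, with $m=V_\kappa$, provides $W$ such that
$W_\kappa=V_\kappa$ and $N=W[g]$. By the L\'evy--Solovay theorem $\kappa$ is
strongly compact in $W$, and it is supercompact in $W$ if it is so in $N$. This
proves (1).

Under the hypothesis of (2), the Cover Lemma shows that $V[g]$ contains all
sequences of ordinals of length less than $\kappa$ in $N$. Therefore $V\of W$,
by the last sentence of the Ground Extension Theorem. Any model of ZFC between
$V$ and a forcing extension of $V$ is itself a forcing extension of $V$
\cite[Lemma 15.43]{J03}, so $W=V[H]$ for some $V$-generic $H\of\R\in V$. A
sequence of ordinals of length less than $\kappa$ in $W$ belongs to
$W\cap V[g]=V$. Thus $\R$ is $\ltk$-distributive below some condition in $H$,
and we may restrict $\R$ to that condition.
\end{proof}

\begin{remark}
No fixed degree of supercompactness can replace strong compactness in the Ground
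Extension Theorem. Let $\kappa$ be supercompact, let $g$ be a Cohen real, and
let $G$ be $V[g]$-generic for $\Add(\lambda,1)^{V[g]}$, where
$\lambda>\kappa$ is regular and large enough that the given degree of
supercompactness is preserved. Suppose that $V[g][G]=W[g]$ with
$W_\kappa=V_\kappa$, and let $C\in W$ be a subset of some $\theta\ge\kappa$. The
Club Lemma needs only the inaccessibility of $\kappa$, so $V\cap W\cap\Pkt$ is
cofinal. For $\sigma$ in this set, $C^\sigma\in W_\kappa\of V$, and hence
$C\cap\sigma\in V$. The Key Lemma gives $C\in V$. So $W\of V$ and $G\in V[g]$,
which is false.
\end{remark}

Part (2) can be restated in terms of the forcing notions themselves. When two
generic filters give the same extension of a model, the two Boolean completions
are isomorphic in that model below suitable elements of the filters (see
\cite{Gr75}). So the equation $V[g][G]=V[g][H]$ means that, in $V[g]$, the
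forcing $\Q$ is equivalent below a condition to the ground model forcing $\R$
below a condition.

We close by applying this to forcing that need not be strategically closed, or
even proper. Call $\Q$ \emph{stationarily complete} if for all large regular
$\chi$ there are stationarily many countable $X\prec H_\chi$ with the following
property: every descending $\omega$-sequence from $\Q\cap X$ that meets each
open dense set in $X$ has a lower bound. This is a form of Shelah's
$S$-completeness \cite{S98}. An example is the forcing that shoots a club, by
closed bounded sets, through a subset $S$ of a regular cardinal $\lambda$,
provided that $S$ has stationarily many points of cofinality $\omega$. There any
$X$ containing $S$ with $\sup(X\cap\lambda)\in S$ will do.

\begin{corollary}
After proper forcing of size less than $\kappa$ that adds a real, every
nontrivial, stationarily complete, $\ltk$-distributive forcing destroys the
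strong compactness of $\kappa$.
\end{corollary}

\begin{proof}
Suppose that $G\notin V[g]$ and that $\kappa$ is strongly compact in $V[g][G]$.
Take $H\of\R$ as in (2). Since $H\notin V$, we may assume that $\R$ is
separative and atomless. In $V$, assign to each $r\in\R$ an infinite antichain
$\langle r[k]\mid k<\omega\rangle$ below $r$. In $V[g]$, identify the isomorphic
parts of the completions of $\Q$ and $\R$. We work inside this common Boolean
algebra, in which conditions of both kinds are dense.

Take $X\in V[g]$ as in the definition, containing all these objects, and list
the open dense subsets of $\Q$ in $X$ as $\langle D_n\mid n<\omega\rangle$. Since
$\P$ is proper, there is $e:\omega\to\R$ in $V$ whose range includes $\R\cap X$.
Let $h:\omega\to2$ be in $V[g]$ but not in $V$. We code $h$ into two descending
sequences, each of which keeps track of the other, as in the familiar
construction of two Cohen reals that cannot be amalgamated.

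All conditions will be chosen in $X$. Begin with $q_0=q_0'\in\Q$ and with
$r_0=r_0'\in\R$ below $q_0$. Suppose that we have $r_n\le q_n$ and
$r_n'\le q_n'$. Choose $l$ with $e(l)=r_n'$. Extend $q_n$ in $\Q$ to some
$q_{n+1}\in D_n$ lying below $r_n[2l+h(n)]$, and take $r_{n+1}\in\R$ below
$q_{n+1}$. Next choose $l'$ with $e(l')=r_{n+1}$. Extend $q_n'$ in $\Q$ to some
$q_{n+1}'\in D_n$ lying below $r_n'[l']$, and take $r_{n+1}'\in\R$ below
$q_{n+1}'$.

By the choice of $X$, both sequences in $\Q$ have lower bounds. So there are
$r,r'\in\R$ with $r$ below every $q_n$ and $r'$ below every $q_n'$. Now we can
recover $h$ in $V$ from $r_0$, $r$ and $r'$. Given $r_n$, the unique $k$ with
$r\le r_n[k]$ determines both $h(n)$ and $r_n'$. The unique $l'$ with
$r'\le r_n'[l']$ then determines $r_{n+1}=e(l')$. Hence $h\in V$, a
contradiction.
\end{proof}

\end{document}
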